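\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bP}{\mathbf{\Phi}}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\no}[1]{{:}#1{:}}
\allowdisplaybreaks

\begin{document}

\title{\bf The Nonlinear Celestial Soft Symmetry Algebra\\
in the ${\cal N}=8$ Supergravity to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The celestial soft current algebra of the ${\cal N}=8$ supergravity proposed by Ahn and Kim is linear and describes the tree level. We construct its nonlinear deformation to all orders and prove that it is a vertex superalgebra. The operator products of the currents have only simple poles. The term of order $L$ contains $L+1$ currents, and its coefficient is an explicit integral of a sum over spanning trees. We also prove uniqueness, allowing arbitrary poles, derivatives and composite operators. Modulo the central currents, the Lorentz and $SU(8)$ covariant algebras with the same free generators and the same low energy limit depend on exactly one coupling, which has the dimension of Newton's constant. For the other spectra of gravity coupled to matter, the nonlinear deformation exists if and only if the numbers of bosonic and fermionic states are equal.
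\end{abstract}

\tableofcontents

\section{Introduction}

At tree level, the operator product expansions (OPEs) of the soft gravitons of positive helicity give the loop algebra of the wedge subalgebra of $w_{1+\infty}$ \cite{GHPS,Strominger}. Its supersymmetric extensions were formulated in superspace in \cite{Tropper}. For the ${\cal N}=8$ supergravity, Ahn and Kim \cite{AK} wrote down the twenty five (anti)commutators whose helicities obey $s_1+s_2-s_3=2$, and reduced their couplings to eight by the Jacobi identity. They asked whether the values $s_1+s_2-s_3=3,4,5,6$ can also occur. The OPEs with composite operators that follow from this linear algebra were computed in \cite{Ahn26}. In the bosonic theories, the linear higher derivative terms are constrained by the Jacobi identity \cite{MRSV} and are related to the Moyal bracket \cite{BHS,Monteiro}.

Beyond tree level the algebra is not expected to be linear. Costello and Paquette \cite{CP} found one-loop corrections to the chiral algebra of self-dual gauge theory, including terms bilinear in the currents. Bittleston \cite{Bittleston} found the corresponding one-loop terms for self-dual gravity. He showed that associativity fails for pure gravity, traced the failure to the twistor anomaly of \cite{BSS}, and discussed how it is restored at this order in self-dual supergravity. For gauge theory the OPEs are now known to all orders \cite{Zeng,FP}, including the ${\cal N}=4$ case \cite{CMP}. We are not aware of such a result for gravity beyond one loop.

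In this paper, we solve the gravitational problem at the level of the algebra. Let $\bP(k;z,\theta)$ be the generating superfield of the ${\cal N}=8$ soft currents, where $k$ is a two component spinor. The $SU(8)$ covariant answer is
\begin{align}
\bP(k;z_1,\theta_1)\,\bP(l;z_2,\theta_2)\sim{}&
\frac{\delta^8(\theta_1-\theta_2)}{z_{12}}
\sum_{n\geq1}\frac{g^{n-1}[kl]^{2n-1}}{n!}\nonumber\\
&\times\int d\alpha\,d\beta\;{\cal T}_n(\alpha,\beta)
\prod_{i=1}^n\bP(\alpha_ik+\beta_il;z_2,\theta_2).
\label{main}
\end{align}
Here $\alpha$ and $\beta$ each run over the standard simplex. The function ${\cal T}_n$ is the sum over the spanning trees on $n$ vertices, with weight $\min(\alpha_i\beta_j,\alpha_j\beta_i)$ on the edge $(ij)$. The term $n=1$ is the algebra of \cite{AK}. We prove that
\begin{itemize}
\item[i)] the OPE (\ref{main}) is associative as it stands, with all multiple contractions included,
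\item[ii)] it is the only covariant deformation by couplings of positive length dimension, so that no linear term with $s_1+s_2-s_3=3,4,5,6$ is compatible with $SU(8)$,
\item[iii)] without $SU(8)$, the couplings of length dimension at least two depend on exactly $70+1$ parameters, and
\item[iv)] for a general spectrum, $g\neq0$ is possible exactly when the numbers of bosons and fermions agree.
\end{itemize}
The precise class of algebras in ii)--iv) is defined in section \ref{sec:class}.

Several ingredients come from earlier work. The Poisson algebra behind (\ref{main}) is that of the Calogero--Moser observables at indeterminate particle number. It is the classical limit of the deformed double current algebra, or M2-brane algebra, of \cite{Costello,GR,EKR}. We compute all of its brackets using Wilson's wave functions \cite{Wilson}. The passage to a vertex algebra uses the theorem of De Sole and Kac \cite{DSK}, whose framework was applied to the one-loop gauge theory algebra in \cite{IMV}. It also uses the vanishing of a Grassmann delta function at the origin, familiar from supergraphs \cite{GSR}. Spanning trees with different weights occur in the tree level graviton amplitudes \cite{NSVW}.

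In section 2, the linear algebra is reviewed and the allowed corrections are defined. In section 3, the nonlinear Poisson algebra is presented. In section 4, the vertex superalgebra is constructed. In section 5, the Jacobi identity is solved in general. In section 6, we summarize and list some open problems. Appendices A and B contain the proofs for section 3.

\section{The linear celestial soft symmetry algebra}

\subsection{The ${\cal N}=8$ algebra and its eight couplings}

Let $V_d$ be the space of homogeneous polynomials of degree $d$ in $x,y$. It is an irreducible representation of the antiholomorphic Lorentz group $SL(2)$, and $x^iy^j$ has $SL(2)$ weight $i-j$. We write $\{f_1,f_2\}=\pa_xf_1\pa_yf_2-\pa_yf_1\pa_xf_2$. Let $A=\bigoplus_{r=0}^8A_r$ be the Grassmann algebra on $\theta^1,\dots,\theta^8$.

For $f\in V_d$ and $a\in A_r$ there is a current $\Phi[f,a](z)$, bilinear in $f$ and $a$, which is fermionic for odd $r$. We call $d$ its \emph{degree}. Its helicity, left-weight and dimension are
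\begin{equation}
s=2-\frac r2,\qquad h=s-\frac d2,\qquad \Delta=s-d .
\label{weights}
\end{equation}
The tree level OPE is
\begin{equation}
\Phi[f_1,a](z_1)\,\Phi[f_2,b](z_2)\sim\frac1{z_{12}}\,\Phi[\{f_1,f_2\},ab](z_2).
\label{tree}
\end{equation}
The wedge modes of \cite{AK} are $\frac12\oint\frac{dz}{2\pi i}\Phi[x^{q-1+m}y^{q-1-m},\theta^{A_1}\cdots\theta^{A_r}]$, with the indices dualized for $r>4$.

When the eight free couplings of \cite{AK} are nonzero, they are normalizations. Label a coupling by the pair $(r_1,r_2)$. Rescaling the currents in $A_r$ by $c_r$ multiplies it by $c_{r_1}c_{r_2}/c_{r_1+r_2}$. The free couplings are
\[
(0,0),\ (1,1),\ (1,2),\ (2,3),\ (1,4),\ (4,4),\ (1,7),\ (1,6).
\]
With $c_1=1$, they are brought to their values in (\ref{tree}) by choosing $c_0,c_2,c_3,c_5,c_4,c_8,c_7,c_6$ in turn. The other seventeen then follow from the relations in \cite{AK}.

\subsection{The other spectra}

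Our arguments use only the following properties. The algebra $A=\bigoplus_{r=0}^8A_r$ is finite dimensional, graded, associative and supercommutative, with $A_0=\C1$. It has a linear functional $\int$, supported on $A_8$, for which the pairing $\int ab$ is nondegenerate. This pairs each particle with its antiparticle. From now on $A$ is any such algebra, and $n_B,n_F$ are the dimensions of its even and odd parts.

For ${\cal N}=8$, $\int$ is the Berezin integral. The pure supergravity with ${\cal N}\leq6$ corresponds to the subalgebra generated by $\theta^1,\dots,\theta^{\cal N}$ and the product $\theta^{{\cal N}+1}\cdots\theta^8$. It has $n_B=n_F$ unless ${\cal N}=0$. Minimally coupled matter corresponds to $A_1\oplus\cdots\oplus A_7$ with all products lying in $A_8$.

We label copies of $A$ by $1,2,3$ and think of them as points $\theta_1,\theta_2,\theta_3$. The delta function $\delta_{12}\in A\otimes A$ is defined by $\int_1\int_2\delta_{12}a_1b_2=\int ab$. Setting two points equal means applying the multiplication $A\otimes A\to A$. The definition gives
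\begin{equation}
\delta_{12}=\delta_{21},\qquad \delta_{12}a_1=\delta_{12}a_2,\qquad
\delta_{11}\in A_8,\qquad \int\delta_{11}=n_B-n_F ,
\label{delta}
\end{equation}
where the last equation follows by using dual bases. Since $A_8$ is one dimensional, $\delta_{11}=0$ exactly when $n_B=n_F$. The even, $A$-valued superfield $\bP_f$ is defined by
\begin{equation}
\Phi[f,a]=\int a\,\bP_f .
\end{equation}
We suppress fermionic signs by multiplying odd elements of $A$ by anticommuting constants.

\subsection{The allowed corrections}\label{sec:class}

The currents of degree zero are central, and we set them to zero unless stated otherwise. Consider a term in the OPE of two currents. Suppose that it has a pole of order $p\geq1$ and contains $p'$ derivatives and $n\geq0$ currents, whose quantum numbers are denoted by primes. Its degree is $\sum d_i'=d_1+d_2-2m$, which defines $m$. Conservation of the left-weight reads $\sum h_i'+p+p'=h_1+h_2$. The coupling of this term therefore has the length dimension
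\begin{equation}
\ell=\sum\Delta_i'-\Delta_1-\Delta_2=m-p-p' .
\label{ell}
\end{equation}
The OPE (\ref{tree}) has $\ell=0$, and a correction with $L$ powers of Newton's constant has $\ell=2L$. A linear term with a simple pole and no derivative has $s_1+s_2-s_3=\ell+2$.

We call a vertex superalgebra \emph{admissible} if
\begin{itemize}
\item[i)] it is freely generated by the $\Phi[f,a]$ with $d\geq1$, that is, the ordered normal products of these currents and their derivatives form a basis,
\item[ii)] its OPEs are $SL(2)$ covariant and conserve the left-weight, and
\item[iii)] each OPE equals (\ref{tree}) plus corrections with $\ell\geq2$.
\end{itemize}
No restriction is placed on $n$, $p$, $p'$ or the dependence on $a,b$.

By $SL(2)$ covariance $m$ is an integer. From (\ref{weights}),
\[
m+p+p'=4-2n+\tfrac12\Big(\sum r_i'-r_1-r_2\Big).
\]
For ${\cal N}=8$, invariance under the center of $SU(8)$ makes the last bracket a multiple of $8$, so that $\ell$ is even. In that case iii) says only that $\ell>0$, i.e.\ that the corrections vanish at low energy.

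\section{The nonlinear extension of the $w_{1+\infty}$ algebra}

\subsection{The generating equations}

Let ${\cal P}$ be the polynomial ring over $\C[\sigma,g]$ in commuting variables $T[f]$, linear in $f\in\C[x,y]$. In this section $T[1]$ is kept. Introduce
\[
U=\sum_{d\geq0}(d+1)u^{-d-2}\,T[(x+ty)^d]
\]
and consider the equations
\begin{align}
(\pa_t+\zeta\pa_u)\phi&=U+\frac g2\phi_u^2+\frac{\sigma}{4}\frac{\rho_{uu}}{1+g\rho}
-\frac{\sigma g}{8}\frac{\rho_u^2}{(1+g\rho)^2},\nonumber\\
(\pa_t+\zeta\pa_u)\rho&=\pa_u\big((1+g\rho)\phi_u\big),
\label{gen}
\end{align}
for $\phi,\rho\in u^{-1}\zeta^{-1}{\cal P}[t][[u^{-1},\zeta^{-1}]]$. Subscripts denote derivatives. These equations are a recursion in the powers of $\zeta^{-1}$.

\begin{proposition}\label{prop1}
The equations (\ref{gen}) have a unique solution. There is a unique $SL(2)$ covariant, $\C[\sigma,g]$-linear Poisson bracket on ${\cal P}$ with
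\begin{equation}
\rho=\sum_{i,j\geq0}u^{-i-1}\zeta^{-j-1}\,\big\{T[(x+ty)^i],T[y^j]\big\}.
\label{rho}
\end{equation}
The element $T[1]$ is central. For $f_i\in V_{d_i}$, the coefficient of $\sigma^jg^L$ in
\[
\Pi(f_1,f_2)\equiv\{T[f_1],T[f_2]\}
\]
consists of products of $L+1$ variables with total degree $d_1+d_2-2-4(j+L)$.
\end{proposition}

The proof is in Appendix A.

\subsection{The spanning tree formula}

Put $T(k)=T[e^{k_1x+k_2y}]$ and $[kl]=k_1l_2-k_2l_1$. Define
\begin{equation}
{\cal T}_n(\alpha,\beta)=\sum_{\text{trees on }\{1,\dots,n\}}\ \prod_{\text{edges }(ij)}\min(\alpha_i\beta_j,\alpha_j\beta_i),\qquad {\cal T}_1=1 .
\end{equation}
The measure is $d\alpha=\delta(1-\sum\alpha_i)\prod d\alpha_i$ on $\alpha_i\geq0$, and similarly for $\beta$.

\begin{proposition}\label{prop2}
As power series in $k$ and $l$,
\begin{align}
\{T(k),T(l)\}\big|_{\sigma=0}&=\sum_{n\geq1}\frac{g^{n-1}[kl]^{2n-1}}{n!}
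\int d\alpha\,d\beta\;{\cal T}_n\prod_{i=1}^nT(\alpha_ik+\beta_il),
\label{trees}\\
\{T(k),T(l)\}\big|_{g=0}&=\frac{2}{\sqrt\sigma}\sinh\Big(\frac{\sqrt\sigma}{2}[kl]\Big)\,T(k+l).
\label{moyal}
\end{align}
\end{proposition}

The proof is in Appendix B. Equation (\ref{moyal}) is the Moyal bracket. Its first correction is $\frac{\sigma}{24}T[P_3(f_1,f_2)]$, where
\begin{equation}
P_3(f_1,f_2)=\sum_{i=0}^3(-1)^i\binom3i\,\pa_x^{3-i}\pa_y^if_1\;\pa_y^{3-i}\pa_x^if_2 .
\end{equation}

\section{The nonlinear celestial soft symmetry algebra}

\subsection{The OPEs and their associativity}

Choose $\Omega\in A_4$ and $g\in\C$. Let $\mathbf\Pi(f_1,f_2)$ be the superfield obtained from $\Pi(f_1,f_2)$ by the substitutions $T[1]\to0$, $T[f]\to\bP_f$ and $\sigma\to\Omega$. Products are symmetrized normal products, taken at a single point $\theta$.

\begin{theorem}\label{thm1}
If $g(n_B-n_F)=0$, there is an admissible vertex superalgebra $\W(\Omega,g)$ with
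\begin{equation}
\Phi[f_1,a](z_1)\,\Phi[f_2,b](z_2)\sim\frac1{z_{12}}\int ab\;\mathbf\Pi(f_1,f_2)(z_2).
\label{ope}
\end{equation}
\end{theorem}

For $\Omega=0$ this is (\ref{main}), with $\bP(k)=\bP_{\exp(k_1x+k_2y)}$.

We use the $\lambda$-bracket $[\xi_\lambda\eta]=\sum_{j\geq0}\frac{\lambda^j}{j!}\xi_{(j)}\eta$, where $\xi_{(j)}\eta$ is the coefficient of $z_{12}^{-j-1}$ in the OPE. Let us recall the main theorem of \cite[section 3]{DSK}. Let $R$ be a $\C[\pa]$-module with a grading by positive integers that $\pa$ preserves. Suppose that $R$ has a sesquilinear, skew-symmetric $\lambda$-bracket that takes values in the tensor algebra of $R$ and strictly lowers the grade. The bracket is extended to words by the Wick formulas, which for even letters $\xi,\eta$ and even words $B,C$ are
\begin{align}
[\xi_\lambda\no{\eta C}]&=\no{[\xi_\lambda\eta]C}+\no{\eta[\xi_\lambda C]}
+\int_0^\lambda[[\xi_\lambda\eta]_\mu C]\,d\mu,\nonumber\\
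[\no{\xi B}_\lambda C]&=\no{(e^{\pa\pa_\lambda}\xi)[B_\lambda C]}
+\no{(e^{\pa\pa_\lambda}B)[\xi_\lambda C]}
+\int_0^\lambda[B_\mu[\xi_{\lambda-\mu}C]]\,d\mu .
\label{wick}
\end{align}
The normal product of two words is defined by quasi-associativity. It is their concatenation plus terms containing a bracket of subwords. A \emph{reordering relation} replaces the commutator of two adjacent letters $\xi,\eta$ of a word by $\int_{-\pa}^0[\xi_\lambda\eta]d\lambda$. Assume that the Jacobiator of any three elements of $R$ is a combination of reordering relations whose grade is less than the sum of the three grades. The theorem states that $R$ then freely generates a vertex superalgebra with the given bracket.

\begin{proof}[Proof of Theorem \ref{thm1}]
Give the currents of degree $d$ the grade $d+1$. By Proposition \ref{prop1}, the bracket (\ref{ope}) strictly lowers the grade. In terms of superfields it is
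\begin{equation}
[\bP_{f_1}(1)_\lambda\bP_{f_2}(2)]=\delta_{12}\,\mathbf\Pi(f_1,f_2)(2),
\label{super}
\end{equation}
which is skew-symmetric by (\ref{delta}). If $g=0$, it is linear, and its Jacobi identity is that of $\Pi$. We may therefore assume $\delta_{11}=0$.

Setting the two points equal in (\ref{super}) shows that superfields at the same point have zero bracket. By induction on the length in (\ref{wick}), so do any two words in the superfields at that point. Hence the normal product of such words is their concatenation. Moreover, the difference between two orderings of such a word is a sum of reordering relations of the same grade.

Next take the bracket of a superfield at the point $1$ with a word at the point $2$, in either order. By (\ref{delta}), the right hand side of (\ref{super}) can always be written at the point $2$. Each integral in (\ref{wick}) is then $\delta_{12}$ times a bracket of two words at the point $2$, so it vanishes. By induction on the length, the bracket is independent of $\lambda$. It equals $\delta_{12}$ times the expression given by the Leibniz rule, up to the order of the letters.

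It follows that the Jacobiator of $\bP_{f_1}(1)$, $\bP_{f_2}(2)$ and $\bP_{f_3}(3)$ is $\delta_{12}\delta_{23}J$, where $J$ is a combination of words at a single point. When the letters are allowed to commute, $J$ becomes the Jacobiator of $\Pi$, which is zero. Thus $J$ is a combination of reordering relations. Their grade is less than the sum of the three grades, and the theorem of \cite{DSK} applies.

Finally, a term of order $\Omega^jg^L$ in (\ref{ope}) has
\begin{equation}
n=L+1,\qquad m=1+2j+2L,\qquad \sum r_i'=r_1+r_2+4j+8L .
\label{count}
\end{equation}
The last equation holds because $\Phi[f,A_r]$ multiplies $A_{8-r}$ in the superfield. By (\ref{weights}), $\sum h_i'=h_1+h_2-1$, so the left-weight is conserved and $\ell=2j+2L$. The term $j=L=0$ is (\ref{tree}), and $SL(2)$ covariance is inherited from $\Pi$.
\end{proof}

The same proof works if $T[1]$ is kept. It then gives an extension of $\W(\Omega,g)$ by the central currents of degree zero.

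\subsection{The holomorphic Lorentz symmetry}

Admissibility requires only the scaling part of the holomorphic Lorentz group. In fact $\W(\Omega,g)$ is covariant under the whole Virasoro algebra. Adjoin a Virasoro field $\mathsf L$ of grade one and central charge zero, with $[\mathsf L_\lambda\Phi]=(\pa+h\lambda)\Phi$. The only new Jacobi identity to check says that the right hand side of (\ref{ope}) is primary of weight $h_1+h_2-1$. This is clear for $g=0$.

For $g\neq0$, let $\mathsf E$ act as $r$ on $A_r$. Then
\[
[\mathsf L_\lambda\bP_f]=\Big(\pa+\frac\lambda2(\mathsf E-d-4)\Big)\bP_f .
\]
The only possible non-primary contribution is the integral in the first line of (\ref{wick}). Each of its terms contains $\delta_{11}$ or $(\mathsf E_1\delta_{12})|_{1=2}$. Since $\delta_{12}$ is symmetric and $(\mathsf E_1+\mathsf E_2)\delta_{12}=8\delta_{12}$, the latter equals $4\delta_{11}$. Both vanish.

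\subsection{The graviton-the graviton}

Take $\Omega=0$ and $a=b=1$. With $\alpha=\alpha_1$ and $\beta=\beta_1$ we have ${\cal T}_2=\min(\alpha,\beta)-\alpha\beta$. The integrals $\int_0^1{\cal T}_2\,d\alpha=\frac12\beta(1-\beta)$ and $\iint{\cal T}_2\,(\alpha+\beta-2\alpha\beta)=\frac7{180}$ give
\begin{align}
\Phi[x^3,1](z_1)\,\Phi[y^j,1](z_2)\sim{}&\frac1{z_{12}}\Big(3j\,\Phi[x^2y^{j-1},1]\nonumber\\
&+\frac{3g}2\sum_{i=1}^{j-4}(i+1)(j-2-i)\int\bP_{y^i}\bP_{y^{j-3-i}}\Big),
\label{ex1}\\
\Phi[x^4,1](z_1)\,\Phi[y^4,1](z_2)\sim{}&\frac1{z_{12}}\Big(16\,\Phi[x^3y^3,1]+\frac{56g}5\int\bP_x\bP_y\Big).
\label{ex2}
\end{align}
For ${\cal N}=8$, each bilinear term is a sum over the $256$ states, paired with their antiparticles. The other twenty four OPEs are obtained by inserting $ab$ as in (\ref{ope}). The coefficients in (\ref{ex1}) have the form known from the M2-brane algebra \cite{GR}.

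Each OPE is a finite sum, but every order in $g$ occurs. Indeed, since ${\cal T}_n>0$ inside the simplices, the OPE of $\Phi[x^{2L+1},1]$ and $\Phi[y^{3L+2},1]$ contains $g^L\int\bP_y^{L+1}$ with a positive coefficient.

\section{The Jacobi identity and the couplings}

\begin{theorem}\label{thm2}
Every admissible algebra has the OPEs (\ref{ope}) for a unique pair $(\Omega,g)\in A_4\times\C$, and this pair satisfies $g(n_B-n_F)=0$.
\end{theorem}

The proof occupies sections 5.1--5.4. We abbreviate $\Phi[f,a]$ by $fa$ and write $[\,,\,]$ for the linear bracket in (\ref{tree}). The \emph{level} of a pair of currents is $D=d_1+d_2$.

\subsection{The comparison of two algebras}

We use the symmetrized normal products as a basis. This identifies any two admissible algebras as $SL(2)$ modules. By (\ref{ell}), every correction has $m\geq3$. A correction at level $D$ thus has degree at most $D-6$, and contains only the representations $V_j$ with $j\leq D-6$. On the other hand, $V_{d_1}\otimes V_{d_2}$ contains no $V_j$ with $j<D-2d_1$. Hence
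\begin{itemize}
\item[(a)] the OPEs with $d_1\leq2$ have no corrections, and
\item[(b)] the corrections with $d_1=3$ have degree exactly $D-6$. Any correction of this degree has $m=3$, so it is a simple pole without derivatives.
\end{itemize}

Suppose that two admissible algebras agree below the level $D$. Let $\gamma_\lambda$ be the difference of their brackets at the level $D$. The brackets of composites with total degree less than $D$ also agree, because the Wick formulas and the reorderings then involve only the lower levels.

Take three currents of degrees at least three and of total degree $D+2$. In their Jacobi identity, the inner brackets have level less than $D$. The corrections to the inner brackets enter outer brackets of total degree at most $D-4$. Subtracting the two Jacobi identities therefore leaves
\begin{equation}
\gamma_{\lambda+\mu}([\xi_1,\xi_2],\xi_3)=\gamma_\lambda(\xi_1,[\xi_2,\xi_3])-\gamma_\mu(\xi_2,[\xi_1,\xi_3]).
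\label{J3}
\end{equation}
By (a), the zero mode of a current $\xi$ of degree one or two is the same derivation in both algebras. This gives
\begin{align}
\xi_{(0)}\gamma_\lambda(\xi_1,\xi_2)&=0 &&(\deg\xi=1),\label{J1}\\
\xi_{(0)}\gamma_\lambda(\xi_1,\xi_2)&=\gamma_\lambda([\xi,\xi_1],\xi_2)+\gamma_\lambda(\xi_1,[\xi,\xi_2]) &&(\deg\xi=2).\label{J2}
\end{align}
Since $\{V_3,V_j\}=V_{j+1}$, equation (\ref{J3}) with $\deg\xi_1=3$ and induction on $j=\deg\xi_2$ give a third fact:
\begin{itemize}
\item[(c)] if $\gamma$ vanishes for the degrees $(3,D-3)$, then it vanishes at the level $D$.
\end{itemize}

\subsection{The levels $D\geq9$}

Let $f_1\in V_j$ and $f_2\in V_{D-j}$ be monomials containing three powers of $y$ in total, with $j\geq3$ and $D-j\geq3$. Then $\gamma(f_1a,f_2b)$ has $SL(2)$ weight $D-6$. Its degree is therefore $D-6$, and it is independent of $\lambda$ by (b). The components $V_D$, $V_{D-2}$, $V_{D-4}$ of $V_j\otimes V_{D-j}$ are annihilated by $\gamma$, and $P_3$ is a nonzero multiple of the projection to $V_{D-6}$. Thus
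\begin{equation}
\gamma(f_1a,f_2b)=\pi(f_1,f_2)\,C_j(a,b),\qquad P_3(f_1,f_2)=6\,\pi(f_1,f_2)\,x^{D-6},
\end{equation}
for some operators $C_j(a,b)$. We need the values
\[
\pi(x^3,x^iy^3)=6,\qquad \pi(x^4,x^iy^3)=24,\qquad \pi(x^2y,x^iy^2)=-2i .
\]

For $D\geq8$, apply (\ref{J3}) to $(x^3a,\,x^3b,\,x^{D-8}y^4c)$. The result is $C_3(a,bc)=C_3(b,ac)$, so that
\begin{equation}
C_3(a,b)=K(ab),\qquad K(a)\equiv C_3(1,a).
\label{prod}
\end{equation}
The triple $(x^3,\,x^2y,\,x^{D-7}y^3a)$ gives $72\,C_4(1,a)=\big(6(13-D)+18(D-5)\big)K(a)$, that is,
\begin{equation}
C_4(1,a)=\frac{D-1}{6}\,K(a).
\label{relA}
\end{equation}
For $D\geq9$ we can also use $(x^3,\,x^4,\,x^{D-9}y^4a)$. This gives $96\,K(a)=288\,C_4(1,a)$, that is,
\begin{equation}
C_4(1,a)=\frac13\,K(a).
\label{relB}
\end{equation}
Equations (\ref{relA}) and (\ref{relB}) force $K=0$. By $SL(2)$ covariance and (c), $\gamma=0$. Hence \emph{two admissible algebras that agree through the level eight are equal}.\footnote{At $D=8$, (\ref{relA}) gives a check of (\ref{trees}). We have $P_3(x^4,y^4)=576\,xy$ and $P_3(x^3,y^5)=360\,y^2$. The bilinear terms in (\ref{ex2}) and (\ref{ex1}) are then in the ratio $\frac{56/5}{576}:\frac{6}{360}=7:6$, as required.}

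\subsection{The levels six, seven and eight}

Let ${\cal V}$ be admissible. By (a), it has no corrections below the level six.

$\bullet$ The level six

Consider the Jacobi identity for currents $\xi_1,\xi_2,\xi_3$ of degrees $1,3,4$. The correction to the OPE of $\xi_2$ and $\xi_3$ is a current of degree one, which commutes with $\xi_1$. By (a), the only remaining term is the correction to the OPE of $\xi_2$ and $[\xi_1,\xi_3]$, so it must vanish. Since $\{V_1,V_4\}=V_3$, there is no correction at the level six.

$\bullet$ The level seven

Compare ${\cal V}$ with $\W(0,0)$. For $f_1\in V_3$ and $f_2\in V_4$, covariance gives
\[
\gamma(f_1a,f_2b)=\Phi[P_3(f_1,f_2),F(a,b)]
\]
with $F(a,b)\in A$. Apply (\ref{J2}) with $\xi=xy\,c$ to $(f_1,f_2)=(x^2y,x^2y^2)$ and to $(x^3,xy^3)$. In both cases $P_3\neq0$, and we find
\[
cF(a,b)=F(ca,b),\qquad cF(a,b)=3F(ca,b)-2F(a,cb).
\]
Hence $F(a,b)=\frac1{24}\Omega\,ab$ with $\Omega=24F(1,1)$. Conservation of the left-weight gives $\Omega\in A_4$. By (\ref{moyal}), ${\cal V}$ agrees with $\W(\Omega,0)$ through the level seven.

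$\bullet$ The level eight

Compare ${\cal V}$ with $\W(\Omega,0)$. The operator $K(a)$ in (\ref{prod}) has degree two and $SL(2)$ weight two. A term $\Phi[x^2,\cdot\,]$ is excluded by (\ref{J1}) with $\xi=\Phi[y,1]$. Therefore
\[
K(a)=\int_1\int_2\kappa(a)\,\bP_x(1)\bP_x(2)
\]
with a symmetric $\kappa(a)\in A\otimes A$.

By (\ref{prod}) and covariance, $\gamma$ in the degrees $(3,5)$ depends only on the product of the two labels in $A$. Equation (\ref{J2}) then implies
\[
\Phi[y^2,c]_{(0)}K(a)=\Phi[y^2,1]_{(0)}K(ca).
\]
The coefficient of $\bP_y(1)\bP_x(2)$ in this equation gives $c_1\kappa(a)=\kappa(ca)$. By symmetry, $c_2\kappa(a)=\kappa(ca)$ as well. Put $\tau=\int_2\kappa(1)\in A$. Then $\int_2c_2\kappa(1)=c\tau$ for all $c$, which means $\kappa(1)=\tau_1\delta_{12}$. Conservation of the left-weight gives $\tau\in A_0=\C$. We obtain
\begin{equation}
\gamma(x^3a,\,x^2y^3b)=6\tau\int ab\,\bP_x\bP_x .
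\label{level8}
\end{equation}

\subsection{The condition on the spectrum}

Let $E$ be the correction in ${\cal V}$ to $\xi_{1(0)}\xi_2$, where $\xi_1=\Phi[x^3,1]$ and $\xi_2=\Phi[x^3y^3,1]$. It has degree three and $SL(2)$ weight three, so
\[
E=\Phi[x^3,a_0]+\int_1\int_2e_{12}\,\no{\bP_x(1)\bP_{x^2}(2)}+(\text{terms cubic in }\bP_x)
\]
for some $a_0\in A$ and $e_{12}\in A\otimes A$.

The derivation $-\Phi[y,1]_{(0)}$ acts on the generators as $\pa_x$. By (a), it sends $E$ to three times the correction for the pair $(x^3,x^2y^3)$. Comparing the bilinear terms with (\ref{level8}) gives $e_{12}+e_{21}=18\tau\delta_{12}$. Hence $e_{11}=9\tau\delta_{11}$.

Now let $\xi=\Phi[y^2,1]$. By (a) and (b),
\[
\xi_{(1)}\xi_{1(0)}\xi_2=\xi_{1(0)}\xi_{(1)}\xi_2+(\xi_{(1)}\xi_1)_{(0)}\xi_2+(\xi_{(0)}\xi_1)_{(1)}\xi_2=0 .
\]
The mode $\xi_{(1)}$ annihilates the generators. It also annihilates the cubic terms in $E$, because the currents of degree one commute. On the bilinear term it gives the double contraction $\{\{y^2,x\},x^2\}=4x$. Thus $0=4\,\Phi[x,e_{11}]=36\tau\,\Phi[x,\delta_{11}]$, and
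\begin{equation}
\tau\,(n_B-n_F)=0 .
\end{equation}

By Theorem \ref{thm1}, the algebra $\W(\Omega,g)$ with $g=10\tau$ exists. By (\ref{count}), its only dependence on $g$ through the level eight is the term of order $\Omega^0g$ at the level eight. This term is $6g\int ab\,\bP_y\bP_y$ for the pair $(x^3,y^5)$, by (\ref{ex1}). Since $P_3(x^3,y^5)=360\,y^2$ and $P_3(x^3,x^2y^3)=36\,x^2$, it reproduces (\ref{level8}). By (c), ${\cal V}$ and $\W(\Omega,g)$ agree through the level eight, and by section 5.2 they are equal. The pair $(\Omega,g)$ is unique because it was read off from the OPEs. This proves Theorem \ref{thm2}. \qed

\subsection{The ${\cal N}=8$ couplings}

For ${\cal N}=8$ we have $n_B=n_F=128$ and $A_4=\mathbf{70}$. The admissible algebras therefore depend on $71$ parameters. The $\mathbf{70}$ has no invariant vector, so $SU(8)$ covariance is equivalent to $\Omega=0$. This leaves (\ref{main}).

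The linear members of the family are those with $g=0$. By (\ref{count}), the term of order $\Omega^j$ has $s_1+s_2-s_3=2+2j$, and $\Omega^3=0$. We thus have the following answer to the question of \cite{AK}, modulo the central currents. With $SU(8)$, none of the values $3,4,5,6$ occurs. Without $SU(8)$, and in the absence of the value $3$, the value $4$ occurs with an arbitrary four-form $\Omega$. The value $6$ then has its coupling fixed by $\Omega\wedge\Omega$, and the value $5$ does not occur.

The parameters cannot be removed by a covariant redefinition of the currents with coefficients of positive length dimension. By (\ref{weights}), such a redefinition would add to a current of degree $d$ an operator of smaller degree, and these operators do not contain $V_d$.

\section{Conclusions and outlook}

We have constructed the nonlinear deformation (\ref{main}) of the ${\cal N}=8$ celestial soft symmetry algebra and proved its associativity to all orders. We have also classified the admissible algebras for every spectrum in section 2.2. They are the algebras $\W(\Omega,g)$ with $g(n_B-n_F)=0$. In particular, the one-loop obstruction of \cite{Bittleston} is the only obstruction in this class. When it vanishes, the OPEs in the degrees $(3,4)$ and $(3,5)$ determine all the others, and no higher order pole appears.

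These are statements about vertex algebras, and we have not evaluated any Feynman diagram. The $L$-loop corrections to the chiral algebra of the twistor action for self-dual ${\cal N}=8$ supergravity \cite{MW} have $\ell=2L$. If that algebra is covariant and freely generated by the soft currents, as in the framework of \cite{CP,Bittleston}, then Theorem \ref{thm2} identifies it with (\ref{main}) modulo the central currents. A single one-loop coefficient would fix the ratio of $g$ to Newton's constant.

Three problems remain open here. The first is the relation of (\ref{main}) to the loop amplitudes of the full, non-self-dual ${\cal N}=8$ supergravity. The second is to include the couplings with $\ell\leq1$, which cover the cosmological constant, the gaugings and the $SU(8)$ breaking terms with $s_1+s_2-s_3=3$. The third is the case $n_B\neq n_F$ with the anomaly cancelled by an axion \cite{BSS}, whose currents lie outside the spectra considered above.

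\appendix

\section{The Calogero--Moser realization}

In this Appendix, we prove Proposition \ref{prop1}.

\subsection*{The matrices}

Let $X,Y$ be $N\times N$ matrices with $\{X_{ij},Y_{kl}\}=\delta_{il}\delta_{jk}$. Let $\hat T[f]$ be the trace of the totally symmetrized polynomial $f(X,Y)$. Put $v=(1,\dots,1)^{\rm T}$ and $w=\epsilon(1,\dots,1)$, and let $Z_{N,\epsilon}$ be the set on which
\[
[X,Y]=\epsilon-vw .
\]
For distinct $x_i$, this set contains the matrices $X={\rm diag}(x_i)$, $Y_{ii}=y_i$, $Y_{ij}=-\epsilon/(x_i-x_j)$. The Hamiltonian flow of a conjugation invariant function preserves $[X,Y]$. Therefore, if $G$ vanishes on $Z_{N,\epsilon}$, so does $\{\hat T[f],G\}$.

Call an element of ${\cal P}$ \emph{balanced} if, in each monomial, the number of factors $T$ exceeds the power of $g$ by one. By its \emph{value} on $Z_{N,\epsilon}$ we mean the result of the substitutions
\[
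T\to\hat T,\qquad \sigma\to\epsilon^2,\qquad g\to-\epsilon^2 .
\]

\begin{lemma}\label{lem}
A balanced polynomial whose value vanishes on every $Z_{N,\epsilon}$ is zero.
\end{lemma}

\begin{proof}
The power of $g$ in a monomial is fixed by its number of factors. It is thus enough to show that the polynomial in $T$ and $\epsilon^2$ obtained by the substitution is zero. Suppose that it involves degrees up to $d$.

At $\epsilon=0$, the matrices above give $\hat T[f]=\sum_if(x_i,y_i)$. A linear relation among the differentials of the $\hat T[x^iy^j]$ with $1\leq i+j\leq d$ is a nonconstant polynomial of degree at most $d$ whose gradient vanishes at all $N$ points $(x_i,y_i)$. For large $N$ and generic points there is none. The differentials remain independent for small $\epsilon$.

So, for every large $N$, our polynomial vanishes at $T[1]=N$ on an open set of the other variables, including $\epsilon^2$. Hence it is zero.
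\end{proof}

\subsection*{The wave functions}

Work on $Z_{N,\epsilon}$ with the formal series $R=(u-X-tY)^{-1}$ and $S=(\zeta-Y)^{-1}$. We have $[R,Y]=R[X,Y]R$ and $[R,S]=RS[X,Y]SR$, that is,
\begin{equation}
[R,Y]=\epsilon R^2-RvwR,\qquad [R,S]=\epsilon RS^2R-RSvwSR .
\label{comm}
\end{equation}
The trace of the first equation against $1$ and against $S^2$ gives
\begin{equation}
wR^2v=\epsilon\hat U,\qquad wRS^2Rv=\epsilon\hat\rho,\qquad
\hat U\equiv\tr R^2,\quad \hat\rho\equiv\tr R^2S^2 .
\label{traces}
\end{equation}
Here $\hat U$ is the value of $U$, and $\hat\rho=\{\tr R,\tr S\}$.

Following \cite{Wilson}, put $\psi_+=1-wRSv$ and $\psi_-=1+wSRv$. Placing the second equation of (\ref{comm}) between $w$ and $v$ gives
\[
\psi_+\psi_-=1-\epsilon^2\hat\rho .
\]
Next, $\pa_tR=RYR$. We move $Y$ next to $S$ by (\ref{comm}) and use $YS=\zeta S-1$ and (\ref{traces}). This gives
\begin{align*}
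\pa_t\psi_+&=-\zeta\,wR^2Sv+\epsilon\,wR^3Sv+\epsilon\hat U\psi_+,\\
\pa_t\psi_-&=\zeta\,wSR^2v+\epsilon\,wSR^3v-\epsilon\hat U\psi_- .
\end{align*}
Since $\pa_uR=-R^2$, these equations say
\begin{equation}
\Big(\pa_t+\zeta\pa_u\pm\frac\epsilon2\pa_u^2\mp\epsilon\hat U\Big)\psi_\pm=0 .
\label{schr}
\end{equation}

For $\epsilon\neq0$, write $\psi_\pm=Qe^{\pm\epsilon\hat\phi}$ with $Q=(1-\epsilon^2\hat\rho)^{1/2}$. Divide (\ref{schr}) by $\psi_\pm$ and take the difference and the sum. We obtain
\[
(\pa_t+\zeta\pa_u)\hat\phi=\hat U-\frac{\epsilon^2}2\hat\phi_u^2-\frac{Q_{uu}}{2Q},\qquad
(\pa_t+\zeta\pa_u)\hat\rho=\pa_u(Q^2\hat\phi_u).
\]
These are the equations (\ref{gen}) at $\sigma=-g=\epsilon^2$. The proof of Lemma \ref{lem} needs only $\epsilon\neq0$, which we assume from now on.

\subsection*{The universal bracket}

For $i,j\geq1$, the coefficient of $u^{-i-1}\zeta^{-j+1}$ in (\ref{gen}) expresses the coefficients of $u^{-i}\zeta^{-j}$ in $\phi$ and $\rho$ through those with smaller $j$. This determines $\phi$ and $\rho$ uniquely. Their coefficients are balanced, and their values are $\hat\phi$ and $\hat\rho$. The remaining equations, the coefficients of $u^{-1}$, are balanced and hold on every $Z_{N,\epsilon}$. They therefore hold in ${\cal P}$ by Lemma \ref{lem}.

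Since $\hat\rho=\{\tr R,\tr S\}$, each bracket $\{\hat T[f],\hat T[y^j]\}$ is the value of a balanced polynomial independent of $N$ and $\epsilon$. The group $SL(2)$ acts on $(X,Y)$, preserving the bracket and $Z_{N,\epsilon}$, and the transforms of $y^j$ span $V_j$. Hence every $\{\hat T[f_1],\hat T[f_2]\}$ is the value of a balanced polynomial $\Pi(f_1,f_2)$.

By Lemma \ref{lem}, $\Pi$ is unique, bilinear, antisymmetric and covariant. It satisfies (\ref{rho}) and $\Pi(1,f)=0$. Extend it to ${\cal P}$ by the Leibniz rule. Its Jacobiator is balanced. Since $\{\hat T[f],\cdot\,\}$ preserves the functions vanishing on $Z_{N,\epsilon}$, the value of this Jacobiator is the Jacobiator of the matrix bracket, which is zero. Lemma \ref{lem} now gives the Jacobi identity in ${\cal P}$.

Finally, assign the scaling weight $d$ to $T[V_d]$, the weight $1$ to $u$ and $\zeta$, the weight $0$ to $t$, and the weight $4$ to $\sigma$ and $g$. Then (\ref{gen}) is homogeneous, with $\phi$ of weight $-2$ and $\rho$ of weight $-4$. So $\Pi(f_1,f_2)$ has weight $d_1+d_2-2$. Together with balance, this is the last statement of Proposition \ref{prop1}. \qed

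\section{The solution of the generating equations}

In this Appendix, we prove Proposition \ref{prop2}. Let ${\cal L}$ be the formal Laplace transform $\omega^i\nu^j\mapsto i!\,j!\,u^{-i-1}\zeta^{-j-1}$. It turns the convolution $*$ in $(\omega,\nu)$ into the product. Put $k=(\omega,\omega t)$ and $l=(0,\nu)$, so that $[kl]=\omega\nu$. By $SL(2)$ covariance it is enough to treat these $k$ and $l$. Write
\[
\rho={\cal L}[B],\qquad B=\{T(k),T(l)\},\qquad \phi=-{\cal L}[M].
\]
The terms of order $\zeta^0$ in (\ref{gen}) give $M|_{\nu=0}=T(k)$ and $B|_{\nu=0}=0$. The other terms determine $M$ and $B$ recursively in the powers of $\nu$.

$\bullet$ The case $g=0$

The equations become
\[
(\omega\pa_\nu-\pa_t)M=\tfrac14\sigma\omega^2B,\qquad (\omega\pa_\nu-\pa_t)B=\omega^2M .
\]
The operator $\omega\pa_\nu-\pa_t$ annihilates $T(k+l)$. Hence $M=\cosh(\frac12\sqrt\sigma\,\omega\nu)\,T(k+l)$, and $B$ is given by (\ref{moyal}).

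$\bullet$ The case $\sigma=0$

Applying $-\pa_u\pa_\zeta$ to the first equation of (\ref{gen}) shows that $-\phi_{u\zeta}$ solves the second one. Thus $\rho=-\phi_{u\zeta}$, or $B=\omega\nu M$. The first equation becomes
\begin{equation}
(\omega\pa_\nu-\pa_t)M=\frac g2\,(\omega M)*(\omega M).
\label{HJ}
\end{equation}
We claim that $M=\sum_{n\geq1}g^{n-1}M_n/n!$, where
\[
M_n=\int_{\alpha_i,\beta_i\geq0}d^n\alpha\,d^n\beta\;
\delta\Big(\omega-\sum\alpha_i\Big)\delta\Big(\nu-\sum\beta_i\Big)\,
{\cal T}_n\prod_{i=1}^nT(\alpha_i,\,\beta_i+t\alpha_i).
\]
The rescaling $\alpha_i\to\omega\alpha_i$, $\beta_i\to\nu\beta_i$ shows that $M_n$ is $(\omega\nu)^{2n-2}$ times the integral in (\ref{trees}). So the initial condition holds, and the claim implies (\ref{trees}).

The term $M_1=T(k+l)$ is annihilated by $\omega\pa_\nu-\pa_t$. For $n\geq2$, put ${\cal D}=\sum_i\alpha_i\,\pa/\pa\beta_i$. On the product of the delta functions and the $T$'s, the operator $\omega\pa_\nu-\pa_t$ acts as $-{\cal D}$. We integrate by parts. There is no boundary term: every vertex of a tree has an edge, so ${\cal T}_n=0$ when some $\beta_i=0$. Thus ${\cal T}_n$ is replaced by ${\cal D}{\cal T}_n$.

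Both arguments of an edge weight have the same derivative, so ${\cal D}\min(\alpha_i\beta_j,\alpha_j\beta_i)=\alpha_i\alpha_j$. Removing an edge splits a tree into two trees. Hence
\[
{\cal D}{\cal T}_n=\frac12\sum_{I\sqcup J=\{1,\dots,n\}}
\Big(\sum_{i\in I}\alpha_i\Big)\Big(\sum_{j\in J}\alpha_j\Big)\,{\cal T}_I\,{\cal T}_J ,
\]
where the sum is over the ordered pairs of nonempty sets. This gives
\[
(\omega\pa_\nu-\pa_t)M_n=\frac12\sum_{j=1}^{n-1}\binom nj\,(\omega M_j)*(\omega M_{n-j}),
\]
which is the coefficient of $g^{n-1}/n!$ in (\ref{HJ}). \qed

\end{document}
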